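\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{problem}[prop]{Problem}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Eternal K\"ahler-Ricci flows with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an eternal K\"ahler-Ricci flow with nonnegative Ricci curvature is a steady gradient soliton whenever its scalar curvature attains its maximum in space-time. This removes the assumption on the bisectional curvature from a theorem of Cao.
\end{abstract}

\maketitle

\section{Introduction}

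Eternal solutions arise as blow-up limits at Type II singularities of the Ricci flow \cite{H2}, and it is a basic question when they are steady solitons. In 1993, Hamilton proved that a simply connected eternal solution with bounded positive curvature operator is a steady gradient soliton if its scalar curvature attains its maximum in space-time \cite{H1}. Cao obtained the same conclusion for K\"ahler-Ricci flows with nonnegative bisectional curvature and positive Ricci curvature \cite{Ca2}. Both proofs analyze the equality case of a differential Harnack inequality (cf. \cite{Ca1}), and so both need a sign condition on the full curvature tensor.

Recently, several results on solitons have been freed from such conditions. Deng and Zhu had shown that $\kappa$-noncollapsed steady K\"ahler-Ricci solitons with nonnegative sectional or bisectional curvature are flat \cite{DZ1}, \cite{DZ2}. Deng and Zhang proved that strongly $\kappa$-noncollapsed ones are Ricci-flat without any curvature assumption \cite{DZh}. Xu and Zhang proved a splitting theorem for K\"ahler-Ricci shrinkers with nonnegative Ricci curvature \cite{XZ}. Much less is known for flows that are not assumed to be self-similar; see \cite{DWZ} for noncollapsed ancient flows with nonnegative Ricci curvature. In particular, to our knowledge the following question has remained open.

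\begin{problem}\label{problem}
Does Cao's theorem hold if only the Ricci curvature is assumed to be nonnegative?
\end{problem}

We answer Problem \ref{problem} affirmatively in all dimensions. By an \emph{eternal K\"ahler-Ricci flow} we mean a family of complete K\"ahler metrics $g(t)$, $t\in\R$, on a connected complex manifold $(M,J)$ of complex dimension $n$, which solves $\partial_tg=-2\Ric$ and has bounded curvature on each compact time interval.

\begin{theo}\label{main}
Let $(M,g(t))$ be an eternal K\"ahler-Ricci flow with $\Ric\ge0$. Suppose that the scalar curvature $R$ attains its maximum over $M\times\R$ at $(x_0,t_0)$. Then the flow is a steady gradient K\"ahler-Ricci soliton. That is, there is a function $f$ with $\Ric=\nabla^2f$ at time $t_0$, and $g(t)=\phi_{t-t_0}^*g(t_0)$ for all $t$, where $\phi_t$ is the flow of $-\nabla f$.
\end{theo}

No noncollapsing or topological assumption is made. Theorem \ref{main} follows from a sharp estimate, which takes the place of the Harnack inequality.

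\begin{theo}\label{sharp}
Let $(M,g(t))$ be an eternal K\"ahler-Ricci flow with $\Ric\ge0$ and $\Lambda=\sup_{M\times\R}R<\infty$. Then there is a smooth function $u$ on $M\times\R$ such that
\begin{equation}\label{eq-sharp}
R_{i\bar j}=\partial_i\partial_{\bar j}u,\qquad \partial_tu=R,\qquad R+|\nabla u|^2\le\Lambda.
\end{equation}
Moreover, for every $p\in M$,
\begin{equation}\label{eq-average}
\lim_{T\to\infty}\frac1T\int_0^TR(p,t)\,dt=\Lambda.
\end{equation}
\end{theo}

On the cigar soliton, $R+|\nabla u|^2\equiv\Lambda$. As applications, we get the following two results.

\begin{cor}\label{cor-cn}
Under the assumptions of Theorem \ref{main}, if $\Ric>0$ at some time, then $M$ is biholomorphic to $\mathbb C^n$.
\end{cor}

Recall that a metric is strongly $\kappa$-noncollapsed if $\vol B(x,r)\ge\kappa r^{2n}$ whenever $R\le r^{-2}$ on $B(x,r)$.

\begin{cor}\label{cor-limit}
Let $(M,g(t))$ be an eternal K\"ahler-Ricci flow with $\Ric\ge0$ and uniformly bounded curvature.

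{\rm(1)} If $R(x_i,t_i)\to\sup R$, then every smooth pointed limit of $(M,g(t_i+t),x_i)$ is a steady gradient K\"ahler-Ricci soliton.

{\rm(2)} If all $g(t)$ are strongly $\kappa$-noncollapsed for one $\kappa>0$, then the flow is Ricci-flat.
\end{cor}

We do not know whether the flow itself must be a soliton when $\sup R$ is not attained.

Let us describe the proof of Theorem \ref{sharp}. We first construct a potential $u$ with bounded gradient. The problem is then to lower $\sup(R+|\nabla u|^2)$ to $\Lambda$ by subtracting a pluriharmonic function. For this we blow down the flow, scaling distance and time by the \emph{same} factor. In the limit, the time slices become subsets $Y_s$ of a product $\R\times Z'$. Since the flow of $\nabla u$ preserves volume, these subsets move by translation. Since $\Ric\ge0$, the points of $M$ are dragged along by $1$-Lipschitz retractions, as in Moreau's sweeping process \cite{Mo}. This motion is a metric gradient flow in the sense of \cite{AGS}, and its contraction property gives the sharp constant.

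The quantity $R+|\nabla u|^2$ is classical for the K\"ahler-Ricci flow (cf. \cite{ST}). The idea of correcting the potential inside this quantity and then integrating against the heat kernel appears, for steady solitons, in \cite{DZh}.

Section 2 collects some heat kernel estimates. In Section 3, we construct the Ricci potential. Section 4 describes the blow-down limit. The theorems and their corollaries are proved in Section 5.

\section{Preliminary on heat kernels}

Throughout, $(M,g(t))$ is an eternal K\"ahler-Ricci flow with $\Ric\ge0$ and $\Lambda=\sup R<\infty$. The case $\Lambda=0$ is trivial, so after rescaling we assume $0<\Lambda\le1$. We use the Riemannian conventions for $R$ and $\Delta$, and put $\Box=\partial_t-\Delta$. The metrics $g(t)$ are nonincreasing in $t$, and by \cite[Theorem 17.2]{H2},
\begin{equation}\label{distortion}
d_t\le d_s\le d_t+C(n)(t-s),\quad\forall~s\le t.
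\end{equation}

Let $\cH\varphi=\frac12(\nabla^2\varphi+\nabla^2\varphi(J\cdot,J\cdot))$. This is the symmetric tensor associated with $\sqrt{-1}\partial\bar\partial\varphi$, so it does not depend on the K\"ahler metric. Its trace is $\Delta\varphi$. Along the flow,
\begin{equation}\label{ric-evolution}
\partial_t\Ric=\cH R,\qquad \int_s^t\Ric(\sigma)\,d\sigma=\frac12\big(g(s)-g(t)\big).
\end{equation}

For $s<t$, let $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s$ be the conjugate heat kernel measure, and set $P_{s,t}\varphi(x)=\int\varphi\,d\nu_{x,t;s}$. If $\varphi(x,t)$ has at most linear growth and $\Box\varphi$ is bounded, then
\begin{equation}\label{duhamel}
\varphi(t)=P_{s,t}\varphi(s)+\int_s^tP_{\sigma,t}\Box\varphi(\sigma)\,d\sigma.
\end{equation}
The following estimates hold on any complete Ricci flow with bounded curvature. See \cite{Zh}, \cite{HN}, \cite{Ba1}, and \cite{MZ}, \cite[Appendix A]{Ba2} for the noncompact case.

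\begin{prop}\label{heat}
Let $\tau=t-s$, $P=P_{s,t}$, $\nu=\nu_{x,t;s}$, and let $\varphi$ be Lipschitz on $(M,g(s))$. Then

{\rm(a)} $|\nabla P\varphi|\le P|\nabla\varphi|$.

{\rm(b)} $2\tau|\nabla P\varphi|^2\le P(\varphi^2)-(P\varphi)^2\le2\tau P|\nabla\varphi|^2$. The first inequality also holds for bounded measurable $\varphi$.

{\rm(c)} If $\varphi\ge0$, then $\tau|\nabla P\varphi|^2\le P\varphi\,\big(P(\varphi\log\varphi)-P\varphi\log P\varphi\big)$.

{\rm(d)} If $\varphi$ is $1$-Lipschitz and $a>0$, then $\nu\{\varphi\ge P\varphi(x)+a\}\le e^{-a^2/4\tau}$.

{\rm(e)} There is $z\in M$ with $\int d_s(z,\cdot)\,d\nu\le C_0\sqrt\tau$, where $C_0=C_0(n)$.

{\rm(f)} $\int\big(|\nabla\log K(x,t;\cdot,s)|^2+R\big)\,d\nu\le n/\tau$.
\end{prop}

We call a point $z$ as in (e) a \emph{center} of $\nu$. Parts (a) and (b) also hold for the heat semigroup of a fixed complete metric with $\Ric\ge0$ \cite{BGL}. By (b), for bounded $\psi$,
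\begin{equation}\label{source}
\Big|\nabla\int_s^tP_{\sigma,t}\psi(\sigma)\,d\sigma\Big|\le\sqrt{2\tau}\,\sup|\psi|.
\end{equation}
Suppose that $\varphi\ge0$ is $L$-Lipschitz and $P\varphi(x)\le m$. By Jensen's inequality, the bracket in (c) is at most $P\varphi\log\big(P(\varphi^2)/(P\varphi)^2\big)$. Thus (b) and (c) give
\begin{equation}\label{log-gradient}
|\nabla P\varphi|^2(x)\le\frac{m^2}{\tau}\log\Big(1+\frac{2\tau L^2}{m^2}\Big).
\end{equation}

Because the metrics decrease, a center is close to its base point at the later time.

\begin{lem}\label{center}
If $z$ is a center of $\nu_{x,t;s}$, then $d_t(x,z)\le C(n)\sqrt{t-s}$.
\end{lem}

\begin{proof}
The function $\varphi=d_t(x,\cdot)$ is $1$-Lipschitz for $g(\sigma)$ when $\sigma\le t$. By (f),
$$\Big|\frac d{d\sigma}\int\varphi\,d\nu_{x,t;\sigma}\Big|=\Big|\int\langle\nabla\varphi,\nabla K\rangle\,dV_\sigma\Big|\le\sqrt{\frac n{t-\sigma}}.$$
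Hence $\int d_t(x,\cdot)\,d\nu_{x,t;s}\le2\sqrt{n(t-s)}$. The lemma follows from (e) and $d_t\le d_s$.
\end{proof}

\section{Ricci potentials of eternal flows}

\begin{defi}
A Ricci potential is a smooth function $u$ on $M\times\R$ such that $\cH u=\Ric$, $\partial_tu=R$ and $\sup_{M\times\R}|\nabla u|<\infty$.
\end{defi}

\begin{prop}\label{existence}
The flow $(M,g(t))$ has a Ricci potential.
\end{prop}

\begin{proof}
Put $w_{s,t}=\int_s^tR(\cdot,\sigma)\,d\sigma$ and
$$k(T)=\sup\{|\nabla w_{s,t}|_{g(s)}(x):~x\in M,~0\le t-s\le T\},\quad T\ge1.$$
We first show that $k$ is bounded. For $a\in\R$, let
$$h(\cdot,t)=\frac1T\int_a^{a+T}w_{t,\sigma}\,d\sigma.$$
By (\ref{ric-evolution}),
\begin{equation}\label{h-equation}
\partial_th=-R,\qquad\cH h=\frac{g(a)-g(a+T)}{2T}-\Ric(t).
\end{equation}
Thus, for $t\le a$, we have $0\le h\le a+T-t$ and $-n/T\le\Box h\le0$. Since $w_{t,a}=h(t)-h(a)$ and $g(t)\ge g(a)$, it suffices to estimate $|\nabla h|$ for $t\in[a-T,a]$.

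Apply (\ref{duhamel}) on $[t-1,t]$. By Proposition \ref{heat}(b) and (\ref{source}), we get $k(T)\le CT$.

Next apply (\ref{duhamel}) on $[s,t]$ with $s=t-T^2$. The last term has size at most $nT$ and gradient at most $\sqrt2n$. Hence $P_{s,t}h(s)\le(n+2)T$. Also $h(s)$ is nonnegative and $k(3T^2)$-Lipschitz. So (\ref{log-gradient}) yields
$$k(T)\le C+C\sqrt{\log\big(1+k(3T^2)\big)}.$$
Together with $k(T)\le CT$, this gives
$$k(T)\le C\sqrt{\log 3T}\quad{\rm and}\quad k(T)\le C+\tfrac12k(3T^2).$$
Let $T_0=T$ and $T_{j+1}=3T_j^2$. Then $\log3T_j=2^j\log3T$, so $2^{-j}k(T_j)\to0$. Iterating the second inequality, we obtain $k(T)\le C_1$ for all $T$.

Now take $a=0$, fix $p\in M$, and let $u_T(x,t)=h(p,0)-h(x,t)$. Then $u_T(t)=u_T(0)+w_{0,t}$, and $\limsup_{T\to\infty}\sup_M|\nabla u_T(t)|\le C_1$ for each $t$. A subsequence converges locally uniformly to a function $u$ which is $C_1$-Lipschitz at every time. By (\ref{h-equation}), $\partial_tu=R$ and $\cH u=\Ric$ in the sense of distributions. Hence $u$ is smooth.
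\end{proof}

Let $u$ be a Ricci potential and $Q=R+|\nabla u|^2$. Then $\Box u=0$. Since $\Ric$ is the $J$-invariant part of $\nabla^2u$, we have
\begin{equation}\label{Q-equation}
\Box Q=2|\Ric|^2-2|\nabla^2u|^2=-2|\nabla^2u-\Ric|^2.
\end{equation}

\begin{lem}\label{sup}
For every $(x,t)$,
$$\lim_{s\to-\infty}\int|\nabla u|^2\,d\nu_{x,t;s}=\sup_{M\times\R}Q.$$
In particular, $\sup Q=\sup|\nabla u|^2$.
\end{lem}

\begin{proof}
$Q$ is a bounded subsolution. So $P_{s,t}Q(s)(x)$ increases, as $s\to-\infty$, to a limit $q(x,t)$ with $Q(x,t)\le q(x,t)\le\sup Q$. For fixed $t'$, the gradient of $P_{s,t'}Q(s)$ tends to zero uniformly by Proposition \ref{heat}(b). Integrating this function against two conjugate heat kernels, we see that $q$ is constant. Thus $q=\sup Q$. Finally, $\int R\,d\nu_{x,t;s}\to0$ by Proposition \ref{heat}(f).
\end{proof}

We also need the time average $\bar u_\tau=\frac1\tau\int_{-\tau}^0u(\cdot,t)\,dt$.

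\begin{lem}\label{average}
We have $\bar u_\tau\ge u(-\tau)$ and $0\le\Delta_{g(-\tau)}\bar u_\tau\le n/\tau$. Moreover,
$$P_{-\tau,t}\big(\bar u_\tau-u(-\tau)\big)\le n+\frac{t^2}{2\tau},\quad\forall~t\in(-\tau,0].$$
\end{lem}

\begin{proof}
The first two statements follow from $\partial_tu\ge0$ and (\ref{ric-evolution}). Let $\varphi(t)=\int_t^0(u(\sigma)-u(t))\,d\sigma$. Then $0\le\varphi\le t^2/2$, $\varphi(-\tau)=\tau(\bar u_\tau-u(-\tau))$, and
$$\Box\varphi=-\tfrac12{\rm tr}_{g(t)}\big(g(t)-g(0)\big)\in[-n,0].$$
Now use (\ref{duhamel}).
\end{proof}

\section{Asymptotic geometry of eternal flows}

Fix a Ricci potential $u$ and a point $p$. After a parabolic rescaling and the addition of a constant, we assume
\begin{equation}\label{normal}
\sup Q=1,\qquad u(p,0)=0.
\end{equation}
Then $u$ is $1$-Lipschitz at every time, and still $\Lambda\le1$. We first split off a line in the direction of $\nabla u$.

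\begin{lem}\label{splitting}
Let $r_i\to\infty$. After passing to a subsequence, there are $\tau_i$ with
\begin{equation}\label{scales}
\sqrt{\tau_i}/r_i\to0,\qquad r_i/\tau_i\to0,
\end{equation}
and centers $o_i$ of $\nu_{p,0;-\tau_i}$, with the following properties. The spaces $(M,r_i^{-1}d_{-\tau_i},o_i)$ converge in the pointed Gromov-Hausdorff sense to a metric product $(Z,d,o)=(\R\times Z',d,(0,o'))$. Both $u(-\tau_i)/r_i$ and $\bar u_{\tau_i}/r_i$ converge locally uniformly to the projection $\pi:Z\to\R$.
\end{lem}

\begin{proof}
Let $\nu_\tau=\nu_{p,0;-\tau}$, with center $o_\tau$, and put $\chi(\tau)=\int e^{\sqrt{-1}\theta u}\,d\nu_\tau$ for $\theta\in\R$. Then $\chi'=-\theta^2\int|\nabla u|^2e^{\sqrt{-1}\theta u}\,d\nu_\tau$, and so
$$|\chi(\tau)-e^{-\theta^2\tau}|\le\theta^2\int_0^\tau\!\!\int(1-|\nabla u|^2)\,d\nu_\sigma\,d\sigma.$$
Replace $\theta$ by $\theta/\sqrt\tau$ and use Lemma \ref{sup}. It follows that the law of $u(-\tau)/\sqrt\tau$ under $\nu_\tau$ tends to the centered Gaussian of variance $2$.

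For large $L$, this Gaussian gives $(L,\infty)$ a mass greater than $2e^{-(L+1)^2/4}$. On the other hand, by Proposition \ref{heat}(d), (e) and Lemma \ref{average},
\begin{align*}
\nu_\tau\{d_{-\tau}(o_\tau,\cdot)>(L+1+C_0)\sqrt\tau\}&\le e^{-(L+1)^2/4},\\
\nu_\tau\{\bar u_\tau-u(-\tau)>\sqrt\tau\}&\le n/\sqrt\tau.
\end{align*}
Hence, for $\tau\ge\tau(L)$, there are points $z^\pm$ such that
$$d_{-\tau}(o_\tau,z^\pm)\le(L+1+C_0)\sqrt\tau,\qquad\pm u(z^\pm,-\tau)\ge L\sqrt\tau,$$
and $0\le\bar u_\tau-u(-\tau)\le\sqrt\tau$ at $z^\pm$. Both $u(-\tau)$ and $\bar u_\tau$ are $1$-Lipschitz for $g(-\tau)$, and their $\nu_\tau$-means lie in $[0,n]$. So both are $O(\sqrt\tau)$ at $o_\tau$. Consequently, along the broken geodesic from $z^-$ through $o_\tau$ to $z^+$, both functions agree with the signed arclength from $o_\tau$ up to an error $C(n)\sqrt\tau$.

Choose $L_i\to\infty$ so slowly that $L_i/r_i\to0$ and $\tau_i=r_i^2/L_i\ge\tau(L_i)$. Then (\ref{scales}) holds and $L_i\sqrt{\tau_i}/r_i\to\infty$. In a subsequential limit the broken geodesics become a line through $o$, on which the limits of both functions equal the arclength parameter. By the Cheeger-Colding splitting theorem for limits of manifolds with $\Ric\ge0$ \cite{CC}, we have $Z=\R\times Z'$, and this line is $\R\times\{o'\}$.

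Finally, a $1$-Lipschitz function $F$ on $Z$ which equals $\pi$ on this line equals $\pi$ everywhere. To see this, let $\lambda\to\pm\infty$ in $|F(z)-\lambda|\le d(z,(\lambda,o'))$.
\end{proof}

We denote by $z+\sigma e$ the translate of $z\in Z$ by $\sigma$ in the $\R$-factor. Then
\begin{equation}\label{pythagoras}
d(z,a+\sigma e)^2=d(z,a)^2-2\sigma\big(\pi(z)-\pi(a)\big)+\sigma^2.
\end{equation}
We often write $r,\tau$ for $r_i,\tau_i$.

The next step is to place all slices with $|t|\le\tau/2$ inside the slice at time $-\tau$. Let $c(x,t)$ be a center of $\nu_{x,t;-\tau}$, with $c(p,0)=o_i$. By Lemma \ref{center} and Proposition \ref{heat}(e),
\begin{align}
d_t(x,c(x,t))&\le C\sqrt\tau,\label{c1}\\
|P_{-\tau,t}\varphi(x)-\varphi(c(x,t))|&\le C\sqrt\tau\label{c2}
\end{align}
for every $\varphi$ which is $1$-Lipschitz for $g(-\tau)$. Take $\varphi=d_{-\tau}(c(x,t),\cdot)$. By Proposition \ref{heat}(a), we get the upper bound in
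\begin{equation}\label{c3}
|d_{-\tau}(c(x,t),c(y,t))-d_t(x,y)|\le C\sqrt\tau.
\end{equation}
The lower bound follows from (\ref{c1}) and $d_t\le d_{-\tau}$.

Let $t<t'$, and let $x'$ be a center of $\nu_{x,t';t}$. Apply (\ref{c2}) to $\varphi=d_{-\tau}(c(x',t),\cdot)$ and use $P_{-\tau,t'}=P_{t,t'}P_{-\tau,t}$. This gives
\begin{equation}\label{c4}
d_{-\tau}(c(x',t),c(x,t'))\le C\sqrt\tau.
\end{equation}
By Lemma \ref{center} and (\ref{distortion}), $d_t(x,x')\le C\sqrt\tau+C(t'-t)$. Hence
\begin{equation}\label{c5}
d_{-\tau}(c(x,t),c(x,t'))\le C|t-t'|+C\sqrt\tau.
\end{equation}
All these constants depend only on $n$.

\begin{lem}\label{retraction}
After passing to a subsequence, the maps $(x,s)\mapsto c(x,r_is)$ converge locally uniformly to a Lipschitz map $(z,s)\mapsto\Pi_sz$ from $Z\times\R$ to $Z$. Let $Y_s$ be the fixed point set of $\Pi_s$. Then

{\rm(1)} $\Pi_s$ is a $1$-Lipschitz retraction onto $Y_s$. Every limit of points $c(x_i,r_is)$ lies in $Y_s$, and $o\in Y_0$.

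{\rm(2)} If $s\le s'$, then $\Pi_{s'}\circ\Pi_s=\Pi_{s'}$ and $Y_{s'}\subset Y_s$.

{\rm(3)} If $x_i\to z$, then $u(x_i,r_is)/r_i\to U(z,s):=\pi(\Pi_sz)$. In particular, $U$ is nondecreasing in $s$. Also $u(p,r_is)/r_i\to U(o,s)$ for $s\ge0$.
\end{lem}

\begin{proof}
By (\ref{c1}) and (\ref{c3}), $c(o_i,0)$ is within $C\sqrt\tau$ of $o_i$. The convergence and the Lipschitz bounds then follow from (\ref{scales}), (\ref{c3}), (\ref{c5}) and the Arzel\`a-Ascoli argument.

For $t\le t'$, (\ref{c1}) and (\ref{c3}) show that $c(c(x,t),t')$ is within $C\sqrt\tau$ of $c(x,t')$. This proves (1) and the first part of (2). The inclusion follows from (\ref{c4}) and (1).

Part (3) follows from (\ref{c2}) with $\varphi=u(-\tau)$. For its last statement, note that $d_t(p,o_i)\le C\sqrt\tau$ when $t\ge0$.
\end{proof}

We want to show that the sets $Y_s$ are translates of each other. Fix $S,D>1$ and consider times $|t|\le Sr$. Constants may now depend on $S$ and $D$, and the terms $o(\cdot)$ are uniform in $t$. By (\ref{c3}) and (\ref{c5}), $d_t(p,x)/r$ is bounded if and only if $c(x,t)$ stays in a bounded part of $Z$. We identify such points $c(x,t)$ with points of $Z$ by the Gromov-Hausdorff approximations. Put $\cV=\vol_{g(0)}B_0(p,r)$.

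\begin{lem}\label{volume}
For $x\in B_t(p,Dr)$ and $0<\epsilon\le D$,
\begin{equation}\label{vol-compare}
C(\epsilon)^{-1}\cV\le\vol_{g(t)}B_t(x,\epsilon r)\le C\cV.
\end{equation}
Moreover,
\begin{equation}\label{integrals}
\int_{B_t(p,Dr)}R\,dV_t\le\frac{C\cV}r,\qquad\int_{B_t(p,Dr)}(1-|\nabla u|^2)\,dV_t=o(\cV).
\end{equation}
\end{lem}

\begin{proof}
Since $\Delta u=R$ and $\partial_tdV=-R\,dV$, the flow of the time-dependent field $\nabla u$ carries $dV_t$ to $dV_{t'}$. By $|\nabla u|\le1$ and (\ref{distortion}), it maps $B_t(p,r)$ into $B_{t'}(p,r+C|t-t'|)$. So (\ref{vol-compare}) follows from the Bishop-Gromov inequality.

Let $\chi$ be a cut-off function which equals $1$ on $B_t(p,Dr)$, is supported in $B_t(p,2Dr)$, and has $|\nabla\chi|\le C/r$. Then $\int\chi R=-\int\langle\nabla\chi,\nabla u\rangle\le C\cV/r$.

For the last estimate, fix a large $\lambda$ and choose $a_i\to o+\lambda e$. Put
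$$\rho=d_t(a_i,\cdot),\qquad h=u(t)+\rho-u(a_i,t)\ge0.$$
We have $u(a_i,t)\ge u(a_i,-\tau)=\lambda r+o(r)$. For $x$ in the support of $\chi$, (\ref{c1}) and (\ref{c2}) give
$$h(x)/r\le\pi(c(x,t))+d(o+\lambda e,c(x,t))-\lambda+o(1)\le\delta:=C/\lambda$$
for large $i$, where $C$ is independent of $\lambda$. Also $\rho\ge u(a_i,t)-u(t)\ge r$ on this support. Test the Laplacian comparison $\Delta\rho\le(2n-1)/\rho$ with the nonnegative function $\chi(\delta r-h)$. We obtain
$$\int\chi(1-|\nabla u|)\le\int\chi\langle\nabla h,\nabla\rho\rangle\le\delta r\int\Big(|\nabla\chi|+\frac{2n\chi}r\Big)\le C\delta\cV.$$
Since $\lambda$ is arbitrary, the lemma is proved.
\end{proof}

By Lemma \ref{volume}, we prove the main result of this section.

\begin{prop}\label{translation}
$Y_s=Y_0+se$ for all $s\in\R$.
\end{prop}

\begin{proof}
For $a\in Z$, choose $a_i\to a$ and set
$$\varphi_a(t)=r^{-1}P_{-\tau,t}\,d_{-\tau}(a_i,\cdot),\qquad v_a=r^{-1}u-\pi(a).$$
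These functions solve the heat equation and have gradient at most $1/r$. By (\ref{c2}), on $B_t(p,Dr)$,
\begin{equation}\label{lift}
\varphi_a=d(a,c(\cdot,t))+o(1),\qquad v_a=\pi(c(\cdot,t))-\pi(a)+o(1).
\end{equation}
Let $\eta\ge0$ be supported in $B_t(p,Dr)$, with $\eta\le C$ and $|\nabla\eta|\le C/r$. We claim that
\begin{equation}\label{claim}
\int\eta\,\big(r\langle\nabla\varphi_a^2,\nabla u\rangle-2v_a\big)\,dV_t=o(\cV),
\end{equation}
uniformly in such $\eta$.

Fix $\lambda\ne0$. By (\ref{pythagoras}) and (\ref{lift}), the function $E=\varphi_{a+\lambda e}^2-\varphi_a^2+2\lambda v_a-\lambda^2$ is $o(1)$ on $B_t(p,Dr)$. Hence, by (\ref{integrals}),
$$r\int\eta\langle\nabla E,\nabla u\rangle=-r\int E\big(\langle\nabla\eta,\nabla u\rangle+\eta R\big)=o(\cV).$$
Since $r|\nabla\varphi_{a+\lambda e}^2|\le2\varphi_{a+\lambda e}$, a second use of (\ref{integrals}) gives
$$\Big|\int\eta\big(r\langle\nabla\varphi_a^2,\nabla u\rangle-2\lambda\big)\Big|\le2\int\eta\,\varphi_{a+\lambda e}+o(\cV).$$
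By (\ref{pythagoras}) and (\ref{lift}),
$$\varphi_{a+\lambda e}=|\lambda|-{\rm sgn}(\lambda)v_a+O(|\lambda|^{-1})+o(1).$$
Thus the integral in (\ref{claim}) is at least $-C\cV/|\lambda|-o(\cV)$ if we take $\lambda>0$, and at most $C\cV/|\lambda|+o(\cV)$ if we take $\lambda<0$. Letting $|\lambda|\to\infty$ proves the claim.

Now let $a\in Y_{s_0}$ and $s_1\in\R$, and take $S>|s_0|+|s_1|$. Put
$$\sigma=t/r-s_0,\qquad\psi=\varphi_a^2-2\sigma v_a+\sigma^2.$$
On all of $M$ we have $|v_a|\le\varphi_a+o(1)$, so $\psi\ge(\varphi_a-|\sigma|)^2-o(1)$. By (\ref{c2}), the set $\{\psi<1\}$ is therefore contained in $B_t(p,Dr)$ for some $D$. On this ball, $\psi=d(c(\cdot,t),a+\sigma e)^2+o(1)$.

Given $\epsilon\in(0,1)$, take a smooth nonincreasing function $G$ with $G=1$ on $(-\infty,\epsilon^2/2]$ and $G=0$ on $[\epsilon^2,\infty)$. Let $I(t)=\int G(\psi)\,dV_t$. Using $R=\Delta u$ and integrating by parts, we get
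$$I'=\int G'(\psi)\big(\Box\psi+\langle\nabla\psi,\nabla u\rangle\big)-\int G''(\psi)|\nabla\psi|^2.$$
Here $\Box\psi=-2|\nabla\varphi_a|^2-2(v_a-\sigma)/r$. Hence
$$rI'=\int G'(\psi)\Big(r\langle\nabla\varphi_a^2,\nabla u\rangle-2v_a+2\sigma(1-|\nabla u|^2)\Big)+O(\cV/r).$$
By (\ref{claim}) with $\eta=-G'(\psi)$ and by (\ref{integrals}), $rI'=o(\cV)$. So $I(rs_1)=I(rs_0)+o(\cV)$.

Since $\Pi_{s_0}a=a$, we have $\varphi_a(a_i,rs_0)\to0$. Thus $G(\psi)=1$ on $B_{rs_0}(a_i,\epsilon r/2)$ at time $rs_0$, for large $i$. By (\ref{vol-compare}), $I(rs_0)\ge C(\epsilon)^{-1}\cV$.

It follows that $I(rs_1)>0$ for large $i$, so there are points $x_i$ with $\psi(x_i,rs_1)<\epsilon^2$. A limit of $c(x_i,rs_1)$ is a point of $Y_{s_1}$ within distance $\epsilon$ of $a+(s_1-s_0)e$. As $Y_{s_1}$ is closed and $\epsilon$ is arbitrary, $Y_{s_0}+(s_1-s_0)e\subset Y_{s_1}$. Exchanging $s_0$ and $s_1$ finishes the proof.
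\end{proof}

\section{The sharp estimate and the soliton structure}

We keep the notation of Section 4. In the frame moving with $Y_s$, each curve $\Pi_sz$ becomes a gradient curve of $\pi$ on $Y_0$. The first half of the next proof is the standard argument for evolution variational inequalities (cf. \cite{AGS}). We include it because $Y_0$ is only known to be a closed subset of $Z$.

\begin{lem}\label{sweeping}
Each function $U(z,\cdot)$ is convex, and $\mu=\lim_{s\to\infty}U(z,s)/s\in[0,1]$ is independent of $z$. Moreover, $w(z,s)=U(z,s)-\pi(z)$ satisfies
\begin{equation}\label{macro}
\limsup_{s\to\infty}|w(z,s)-w(z',s)|\le\sqrt\mu\,d(z,z'),\quad\forall~z,z'\in Z.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi(s)=\Pi_sz-se$ and $\zeta(s)=\Pi_sz'-se$. By Proposition \ref{translation}, these are Lipschitz curves in $Y_0$. Write $\xi_1=\pi\circ\xi$ and $\zeta_1=\pi\circ\zeta$.

Let $q\in Y_0$ and $\delta>0$. The map $\Pi_{s+\delta}$ is $1$-Lipschitz, fixes $q+(s+\delta)e$, and sends $\Pi_sz$ to $\Pi_{s+\delta}z$. So $d(\xi(s+\delta),q)\le d(\xi(s),q+\delta e)$. By (\ref{pythagoras}), this means
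\begin{equation}\label{evi}
d(\xi(s+\delta),q)^2\le d(\xi(s),q)^2+2\delta\big(\pi(q)-\xi_1(s)\big)+\delta^2.
\end{equation}
The same holds for $\zeta_h=\zeta(\cdot+h)$, for any $h\in\R$. Apply (\ref{evi}) first to $\xi$ with $q=\zeta_h(s+\delta)$, and then to $\zeta_h$ with $q=\xi(s)$. The terms of first order cancel, and we get
$$d(\xi(s+\delta),\zeta_h(s+\delta))^2\le d(\xi(s),\zeta_h(s))^2+C\delta^2.$$
Therefore
\begin{equation}\label{contraction}
s\mapsto d(\xi(s),\zeta(s+h))\quad\text{is nonincreasing.}
\end{equation}
Taking $z'=z$, we see that the metric speed $v_\xi(s)$ of $\xi$, which exists for almost every $s$, is nonincreasing.

Letting $\delta\to0$ in (\ref{evi}) gives, for almost every $s$ and all $q\in Y_0$,
\begin{equation}\label{slope}
\xi_1(s)-\pi(q)\le v_\xi(s)\,d(\xi(s),q).
\end{equation}
With $q=\xi(s+\delta)$ and $\delta\to0$, we find $-\xi_1'\le v_\xi^2$. On the other hand, integrating the differential form of (\ref{evi}) with $q=\xi(s)$ gives
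$$d(\xi(s+\delta),\xi(s))^2\le2\int_0^\delta\big(\xi_1(s)-\xi_1(s+\sigma)\big)\,d\sigma,$$
so $v_\xi^2\le-\xi_1'$. Thus $\partial_sU(z,s)=1-v_\xi(s)^2$, and $U(z,\cdot)$ is convex. Since $U$ is nondecreasing in $s$, the limit $v=\lim_{s\to\infty}v_\xi(s)$ lies in $[0,1]$. Since $|\xi_1-\zeta_1|\le d(z,z')$, it is independent of $z$. We have $\mu=1-v^2$.

Next we let $s\to-\infty$. The points $\Pi_sz$ stay bounded, because $o\in Y_s$ for $s\le0$. Suppose that $\Pi_{s_j}z\to\tilde z$ with $s_j\to-\infty$. For $s_k\le s\le s_j$, the map $\Pi_s$ fixes $\Pi_{s_j}z$, so
$$d(\Pi_sz,\Pi_{s_j}z)\le d(\Pi_{s_k}z,\Pi_{s_j}z).$$
Letting $k\to\infty$ and then $j\to\infty$, we see that $\Pi_{-\infty}z=\lim_{s\to-\infty}\Pi_sz$ exists. The map $\Pi_{-\infty}$ is $1$-Lipschitz. It fixes each point $o+\lambda e$, since this point lies in $Y_s$ for $s\le\lambda$. By the last paragraph of the proof of Lemma \ref{splitting}, $\pi\circ\Pi_{-\infty}=\pi$.

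Write $\alpha=\pi(z)-\pi(z')$ and $d(z,z')^2=\alpha^2+\beta^2$ with $\beta\ge0$. Then the $Z'$-components of $\Pi_{-\infty}z$ and $\Pi_{-\infty}z'$ are at distance at most $\beta$. So (\ref{contraction}) gives
$$d(\xi(s),\zeta(s+h))\le d(\Pi_{-\infty}z,\Pi_{-\infty}z'-he)\le\sqrt{(\alpha+h)^2+\beta^2}$$
for all $s$ and $h$.

Let $\theta$ be any limit point of $\xi_1(s)-\zeta_1(s)$ as $s\to\infty$. Note that $\zeta_1(s+h)-\zeta_1(s)\to-v^2h$. Applying (\ref{slope}) to both curves, we obtain
$$|\theta+v^2h|\le v\sqrt{(\alpha+h)^2+\beta^2},\quad\forall~h\in\R.$$
Choose $\alpha+h=\pm k$ with the sign of $\theta-v^2\alpha$. It follows that
$$|\theta-v^2\alpha|\le\inf_{k\ge0}\big(v\sqrt{k^2+\beta^2}-v^2k\big)=v\sqrt{1-v^2}\,\beta.$$
By the Cauchy-Schwarz inequality,
$$|\theta-\alpha|\le(1-v^2)|\alpha|+v\sqrt{1-v^2}\,\beta\le\sqrt\mu\,d(z,z').$$
Since $w(z,s)-w(z',s)=\xi_1(s)-\zeta_1(s)-\alpha$, this is (\ref{macro}).
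\end{proof}

We now turn (\ref{macro}) into a pointwise estimate on $M$.

\begin{prop}\label{improve}
There is a Ricci potential $u_*$ with $R+|\nabla u_*|^2\le\mu$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $n$. Fix a small $\epsilon>0$. The functions $w(\cdot,s)$ are $2$-Lipschitz and the balls of $Z$ are precompact. So by (\ref{macro}) we can choose $S\ge1/\epsilon$ such that $W=\frac1S\int_0^Sw(\cdot,s)\,ds$ satisfies
\begin{equation}\label{W}
|W(z)-W(z')|\le\sqrt\mu\,d(z,z')+\epsilon\quad{\rm on}~B(o,2/\epsilon).
\end{equation}
Define functions on $M$ by
$$b_i=\frac1{Sr}\int_0^{Sr}u(\cdot,t)\,dt,\qquad F_i=b_i-\bar u_\tau.$$
For every $t\le0$, $b_i$ is $1$-Lipschitz for $g(t)$, and by (\ref{ric-evolution}),
\begin{equation}\label{b}
0\le\cH b_i\le\frac{g(t)}{2Sr}.
\end{equation}
By Lemmas \ref{splitting} and \ref{retraction}, $F_i/r\to W$ locally uniformly.

\emph{Step 1.} We work with the fixed metric $g(-\tau)$, and show that
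\begin{equation}\label{F-gradient}
|\nabla F_i|\le\sqrt\mu+C\epsilon\quad{\rm on}~B_{-\tau}(o_i,r)
\end{equation}
for large $i$. Let
$$\tilde F(x)=\inf\{F_i(y)+\sqrt\mu\,d_{-\tau}(x,y):~y\in B_{-\tau}(o_i,r/\epsilon)\}.$$
This function is $\sqrt\mu$-Lipschitz. By (\ref{W}), $|F_i-\tilde F|\le2\epsilon r$ on $B_{-\tau}(o_i,r/\epsilon)$ for large $i$. Since $F_i-\tilde F$ is $3$-Lipschitz, for $x\in B_{-\tau}(o_i,r)$ we have
$$|F_i-\tilde F|\le2\epsilon r+C\epsilon\,d_{-\tau}(x,\cdot)^2/r\quad{\rm on}~M.$$
Let $H_\sigma$ be the heat semigroup of $g(-\tau)$. By the Laplacian comparison, $H_{r^2}(d_{-\tau}(x,\cdot)^4)(x)\le Cr^4$. Now write
$$F_i=H_{r^2}\tilde F+H_{r^2}(F_i-\tilde F)-\int_0^{r^2}H_\sigma\Delta F_i\,d\sigma.$$
We use Proposition \ref{heat}(a), (b) for $H_\sigma$. At $x$, the first term has gradient at most $\sqrt\mu$, and the second has gradient at most $C\epsilon$. By Lemma \ref{average} and (\ref{b}), the third has gradient at most $Cr\big(\frac1\tau+\frac1{Sr}\big)$. So (\ref{F-gradient}) follows from (\ref{scales}).

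\emph{Step 2.} Fix $(x,t)$ with $t\le0$, and let $P=P_{-\tau,t}$. By Proposition \ref{heat}(e), (\ref{c3}) and (\ref{c5}), the $\nu_{x,t;-\tau}$-measure of $B_{-\tau}(o_i,r)$ tends to $1$. Since $|\nabla F_i|\le2$ everywhere, Proposition \ref{heat}(a) and (\ref{F-gradient}) give
$$\limsup_{i\to\infty}|\nabla PF_i|(x)\le\sqrt\mu+C\epsilon.$$
On the other hand, $Pu(-\tau)=u(t)$, so
$$PF_i=\big(b_i-u(t)\big)+(Pb_i-b_i)-P\big(\bar u_\tau-u(-\tau)\big).$$
By (\ref{duhamel}), (\ref{source}) and (\ref{b}), the second term has gradient at most $C\sqrt\tau/r\to0$. By Lemma \ref{average} and (\ref{log-gradient}), the gradient of the third term tends to zero as well. Thus
\begin{equation}\label{almost}
\limsup_{i\to\infty}|\nabla(u-b_i)|(x,t)\le\sqrt\mu+C\epsilon.
\end{equation}

By (\ref{b}) and elliptic estimates, a subsequence of $b_i-b_i(p)$ converges in $C^1_{loc}$ to a function $b$ with $\cH b=0$. Then $u_\epsilon=u-b$ satisfies $\cH u_\epsilon=\Ric$ and $\partial_tu_\epsilon=R$. By (\ref{almost}), $|\nabla u_\epsilon|\le\sqrt\mu+C\epsilon$ for $t\le0$. By (\ref{duhamel}) and Proposition \ref{heat}(a), the same bound holds for $t>0$.

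Since $u_\epsilon(p,0)=0$, we can let $\epsilon\to0$ along a sequence. The limit is a Ricci potential $u_*$ with $|\nabla u_*|^2\le\mu$. Applying Lemma \ref{sup} to $u_*$, we conclude that $R+|\nabla u_*|^2\le\mu$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{sharp}]
The statements are invariant under parabolic rescaling. So by Proposition \ref{existence} we may take a Ricci potential $u$ satisfying (\ref{normal}). Then $u(p,T)=\int_0^TR(p,t)\,dt$. Let
$$\lambda=\liminf_{T\to\infty}\frac{u(p,T)}T\le\Lambda,$$
and choose $T_i\to\infty$ realizing the lower limit.

First perform the construction of Section 4 with $r_i=T_i$. By Lemmas \ref{retraction} and \ref{sweeping}, $U(o,\cdot)$ is convex, with $U(o,0)=0$, $U(o,1)=\lambda$, and $U(o,s)\ge\lambda s$ for $s\ge0$. Hence $U(o,s)=\lambda s$ on $[0,1]$. Thus, along a subsequence,
$$\epsilon_i=\sup_{0\le t\le T_i}\frac{|u(p,t)-\lambda t|}{T_i}\to0.$$

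Choose $\delta_i\to0$ with $\epsilon_i/\delta_i\to0$ and $\delta_iT_i\to\infty$, and repeat the construction with $r_i=\delta_iT_i$. Now $U(o,s)=\lambda s$ for all $s\ge0$, so $\mu=\lambda$. By Proposition \ref{improve}, there is a Ricci potential $u_*$ with $R+|\nabla u_*|^2\le\lambda$. This forces $\lambda=\Lambda$, and both (\ref{eq-sharp}) and (\ref{eq-average}) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be the function in Theorem \ref{sharp}. Then $Q=R+|\nabla u|^2\le\Lambda$, with equality at $(x_0,t_0)$. By (\ref{Q-equation}) and the strong maximum principle,
$$Q\equiv\Lambda,\qquad\nabla^2u=\Ric\quad{\rm on}~M\times(-\infty,t_0].$$
For $t\le t_0$, the vector field $X=\nabla u$ satisfies
$$\partial_tX=\nabla R+2\Ric(X)=\nabla Q=0.$$
It is holomorphic because $\nabla^2u$ is $J$-invariant, and complete because it is bounded. Let $f=u(\cdot,t_0)$, and let $\phi_t$ be the flow of $-\nabla f$.

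Since $\partial_tg=-\mathcal L_Xg$, we have $g(t)=\phi_{t-t_0}^*g(t_0)$ for $t\le t_0$. For $t\ge t_0$, both sides are complete Ricci flows with bounded curvature on compact time intervals, and they agree at $t_0$. They coincide by the uniqueness theorem of Chen and Zhu \cite{CZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cn}]
By Theorem \ref{main}, $(M,g(t_0))$ is a complete steady gradient K\"ahler-Ricci soliton with positive Ricci curvature whose scalar curvature attains its maximum. Such a soliton is biholomorphic to $\mathbb C^n$ by a theorem of Bryant \cite{Br} and Chau-Tam \cite{CT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-limit}]
A limit as in (1) is an eternal K\"ahler-Ricci flow with $\Ric\ge0$, and its scalar curvature attains its maximum $\Lambda$ at the base point. So Theorem \ref{main} applies.

For (2), we follow the reduction of eternal flows to solitons used in \cite{DZ1}. Choose $(x_i,t_i)$ with $R(x_i,t_i)\to\Lambda$. Noncollapsing and the curvature bound give a lower bound for the injectivity radius. So a smooth limit exists by Hamilton's compactness theorem \cite{H3}. It is a steady gradient K\"ahler-Ricci soliton by (1), and it is strongly $4^{-n}\kappa$-noncollapsed. By \cite[Theorem 1.2]{DZh}, every complete strongly noncollapsed steady gradient K\"ahler-Ricci soliton is Ricci-flat. Hence $\Lambda=0$, and $\Ric\equiv0$ on $M\times\R$.
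\end{proof}

\end{document}
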